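\documentclass[12pt]{amsart}

\usepackage{amssymb, enumerate}
\usepackage[breaklinks=true,colorlinks=true]{hyperref}

\newcommand \la{\lambda}
\newcommand \ve{\varepsilon}
\newcommand \br{\mathbb{R}}
\newcommand \M{\mathbb{M}}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \tr{\operatorname{tr}}
\newcommand \jt{\mathrm{j}}
\newcommand \Lc{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Convexity of hypersurfaces in Minkowski space]{On convexity of complete hypersurfaces of nonnegative Ricci curvature in a Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete hypersurface of nonnegative Ricci curvature in an arbitrary Minkowski space either bounds a convex body or is a cylinder over a plane curve. Thus the theorems of Hadamard, Stoker and Sacksteder hold for every Minkowski norm, although their local counterpart is known to be false. We deduce that such a hypersurface is a cylinder whenever its induced metric has a line, and that complete hypersurfaces of zero flag curvature are cylinders over plane curves. In codimension $p \ge 2$, we show that a point of nonnegative Ricci curvature has type at most $2p-2$, and that the type can exceed $p$ for every $p \ge 3$.
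\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

By Hadamard \cite{Had}, a closed surface of positive Gauss curvature in the Euclidean three-space bounds a convex body. Stoker \cite{St} extended this to complete surfaces, and Chern and Lashof \cite{CL} to closed surfaces of nonnegative curvature. The general result is due to Sacksteder \cite{Sa} (see also \cite{dCL}): a smooth, complete, connected Euclidean hypersurface whose sectional curvature is nonnegative and not identically zero is embedded as the boundary of a convex body. If the curvature is identically zero, the hypersurface is a cylinder over a plane curve by Hartman and Nirenberg \cite{HN}. All these theorems start from a pointwise fact: by the Gauss equation, nonnegativity of the sectional (or just of the Ricci) curvature of a Euclidean hypersurface means that its second fundamental form is semidefinite.

In a Minkowski space this fact fails. Burago and Ivanov \cite{BI} showed that every Finsler surface can be locally realised as a saddle surface in a four-dimensional Minkowski space. Borisenko and Nikolayevsky \cite{BN} found a saddle surface of positive flag curvature already in a three-dimensional one. Continuing the work \cite{Bor} on Randers spaces, they also proved that a complete hypersurface of nonnegative Ricci curvature containing a straight line is a cylinder, provided it has no points of type one (see the definition below). In view of their example, they expected that some hypothesis of this sort could not be avoided.

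In this paper we show that such saddle examples cannot be complete, and that the global Euclidean theorems above hold in every Minkowski space.

\bigskip

By a \emph{Minkowski space} $\M^m=(\br^m,F)$ we mean $\br^m$ with a function $F$ which is positively homogeneous of degree one, is positive and smooth away from the origin, and is such that the Hessian of $F^2$ is positive definite there. We do not assume that $F$ is \emph{reversible}, that is, even. All submanifolds are smooth, immersed, without boundary and of dimension $n \ge 2$. Unless stated otherwise, geodesics and curvature refer to the Finsler metric induced by $F$. Completeness of this metric is equivalent to completeness of the metric induced by any Euclidean norm. A \emph{line} of a submanifold is a unit speed geodesic $\gamma$ defined on $\br$ with $d(\gamma(s),\gamma(t))=t-s$ for all $s<t$; it need not be a straight line of the ambient space. A submanifold is a \emph{cylinder} if it is a union of parallel affine subspaces of some dimension $k \ge 1$. For a hypersurface $M^n$ and $k=n-1$ we speak of a \emph{cylinder over a plane curve}. A \emph{convex body} is a closed convex set with nonempty interior, not necessarily bounded.

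Second fundamental forms are taken with respect to an auxiliary Euclidean metric. Their common kernel at a point $P$ is denoted by $\Lc(P)$. Among the second fundamental forms at $P$ relative to all the normals, consider those of the largest rank. The least number of positive squares in such a form is the \emph{type} $\jt(P)$. Neither $\Lc(P)$ nor $\jt(P)$ depends on the Euclidean metric. For a hypersurface, $\jt(P)=0$ exactly when the second fundamental form at $P$ is semidefinite.

Our main result is as follows.

\begin{theorem} \label{th:convex}
Let $M^n$ be a complete, connected hypersurface of nonnegative Ricci curvature in a Minkowski space $\M^{n+1}$. Then $\jt(P)=0$ for all $P \in M^n$, and one of the following holds:
\begin{enumerate}[{\rm (a)}]
  \item \label{it:cyl} $M^n$ is a cylinder over a plane curve;
  \item \label{it:body} $M^n$ is embedded as the boundary of a convex body $K=K_0 \times \br^{n-r}$, where $2 \le r \le n$ and $K_0 \subset \br^{r+1}$ contains no straight lines.
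\end{enumerate}
If the Ricci curvature is positive, then \eqref{it:body} holds with $r=n$, and the second fundamental form is everywhere definite.
\end{theorem}

In particular, a closed, connected hypersurface of nonnegative Ricci curvature is a convex sphere. So, for example, no Finsler metric of nonnegative Ricci curvature on a torus or on a product of spheres is induced on a hypersurface of a Minkowski space. Theorem~\ref{th:convex} also shows that the hypothesis on the type in \cite[Theorem~1]{BN} always holds.

The next theorem gives cylindricity under purely intrinsic assumptions. Its second part extends the Hartman--Nirenberg Theorem.

\begin{theorem} \label{th:line}
Let $M^n$ be a complete, connected hypersurface in a Minkowski space $\M^{n+1}$.
\begin{enumerate}[{\rm (a)}]
  \item If the Ricci curvature is nonnegative and the induced metric has a line, then $M^n$ is a cylinder.
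  \item If the flag curvature is identically zero, then $M^n$ is a cylinder over a plane curve.
\end{enumerate}
\end{theorem}

For its proof we extend to smooth hypersurfaces of all dimensions the theorem of Burago and Ivanov on the absence of lines on convex surfaces \cite[Theorem~1.7]{BI}; see Proposition~\ref{p:lines}.

In a Euclidean space, a point of nonnegative Ricci curvature has type zero in any codimension $p$. In a Minkowski space one has $\jt(P) \le p$ for $p=1,2$ by \cite[Propositions~1 and~2]{BN}, and it was asked in \cite{BN} what happens for larger $p$. It turns out that a linear bound always holds, but that $\jt(P) \le p$ fails in every remaining codimension.

\begin{theorem} \label{th:type}
Let $p \ge 2$.
\begin{enumerate}[{\rm (a)}]
  \item \label{it:upper} If the Ricci curvature of a submanifold $M^n \subset \M^{n+p}$ is nonnegative at a point $P$, then $\jt(P) \le 2p-2$.
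  \item \label{it:lower} Let $k_1, \dots, k_s \in \{1,2,4,8\}$, $s \ge 0$, satisfy $\sum (k_i+1) \le p-1$. Then some reversible Minkowski space contains a submanifold of codimension $p$ and of positive Ricci curvature which has a point of type $p+\sum k_i$.
\end{enumerate}
\end{theorem}

Thus the bound $2p-2$ is attained for $p=2,3,4,6,10$. For the other $p$ we do not determine the exact maximum; it is at least $p+8\lfloor (p-1)/9 \rfloor$. The submanifolds in \eqref{it:lower} are local and are constructed in Section~\ref{s:ex}. There we also show that in large codimension, even a closed submanifold of constant positive curvature can have points of nonzero type.

The proof of Theorem~\ref{th:convex} is based on reading the Gauss equation as a Riccati equation along geodesics. A geodesic issuing from a saddle point in a suitable asymptotic direction has to leave the saddle region in finite time, and its normal curvature at the exit point is negative. A local study of the boundary of the saddle region shows that there are no such exit points.

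\section{Preliminaries}
\label{s:pre}

Let $M^n \subset \M^{n+p}$ be a submanifold and put $H=\frac12F^2$. For $u \ne 0$, let $g_u$ be the inner product on $\br^{n+p}$ given by the Hessian of $H$ at $u$, and let $d^3H_u$ be the symmetric trilinear form of the third derivatives of $H$ at $u$. If $u \in T_PM^n$, the restriction of $g_u$ to $T_PM^n$ is the fundamental tensor of the induced metric. Recall that
\begin{equation} \label{eq:fund}
  dH_u(v) \le 1 \quad \text{when } F(u)=F(v)=1, \quad \text{with equality only for } u=v.
\end{equation}

Fix a Euclidean metric $\ip{\cdot}{\cdot}$ on $\br^{n+p}$. Let $h$ be the Euclidean second fundamental form of $M^n$, and let $C=\nabla h$ be its Euclidean covariant derivative, which is symmetric by the Codazzi equation. We write
\begin{equation*}
  \kappa(u)=h(u,u), \qquad C(u)=C(u,u,u),
\end{equation*}
and call a nonzero tangent vector $u$ \emph{asymptotic} if $\kappa(u)=0$.

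For a nonzero $u \in T_PM^n$, let $\pi_u$ be the $g_u$-orthogonal projection of $\br^{n+p}$ onto $T_PM^n$, and put $b_u(v,w)=(1-\pi_u)h(v,w)$. Define $g_u$-symmetric endomorphisms $S_u$ and $\Gamma_u$ of $T_PM^n$ by
\begin{align*}
  g_u(S_uv,w) &= \tfrac12 \, d^3H_u\bigl(v,w,b_u(u,u)\bigr), \\
  g_u(\Gamma_uv,w) &= g_u\bigl(b_u(u,u),b_u(v,w)\bigr)-g_u\bigl(b_u(u,v),b_u(u,w)\bigr).
\end{align*}
Along a geodesic $\gamma$ we take $u=\gamma'$ and drop the subscript.

In local coordinates, geodesics satisfy $\ddot x^i+2G^i(x,\dot x)=0$, and the Finsler covariant derivative along a geodesic is given by $(DV)^i=\dot V^i+(\partial G^i/\partial u^k)V^k$. Variation fields of geodesic variations are the solutions of the Jacobi equation $D^2J+R_uJ=0$, and $\Ric(u)=\tr R_u$; see \cite{BCS,Sh2}. Gauss equations for Finsler submanifolds are known in several forms \cite{Sh1,HJ,BN}. We include a derivation of the one we need.

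\begin{lemma} \label{l:gauss}
Along every geodesic, $R=\Gamma-DS-S^2$. Consequently, the function $\sigma=-\tr S$ satisfies
\begin{equation} \label{eq:riccati}
  \sigma'=\Ric(\gamma')-\tr \Gamma+\tr S^2.
\end{equation}
\end{lemma}
\begin{proof}
We regard vector fields along $\gamma$ as $\br^{n+p}$-valued functions. Geodesics are the extremals of $\int H(\gamma')\,dt$, so they are characterised by
\begin{equation} \label{eq:geod}
  (dH_{\gamma'})'(W)=g(\gamma'',W)=0 \quad \text{for all } W \text{ tangent to } M^n.
\end{equation}
For a tangent field $V$ along $\gamma$ we have $V'=\pi V'+b(u,V)$. In particular $\gamma''=b(u,u)$, and so for tangent fields $V,W$,
\begin{equation} \label{eq:metric}
  (g(V,W))'=g(\pi V',W)+g(V,\pi W')+2g(SV,W).
\end{equation}

Let $\mathbf r(x)$ be a local parametrisation of $M^n$, with subscripts denoting partial derivatives. By \eqref{eq:geod}, $2G^i\mathbf r_i=\pi_u(\mathbf r_{jk}u^ju^k)$. For a fixed $z \in \br^{n+p}$ and tangent $v,w$, differentiating the identity $g_u(z-\pi_uz,w)=0$ with respect to $u$ in the direction $v$ gives
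\begin{equation*}
  g_u((\partial_v\pi_u)z,w)=d^3H_u(v,w,z-\pi_uz).
\end{equation*}
For $z=\mathbf r_{jk}u^ju^k$ this says that $(\partial_v\pi_u)z=2S_uv$. Hence $(\partial G^i/\partial u^k)v^k\mathbf r_i=\pi_u(\mathbf r_{jk}u^jv^k)+S_uv$, that is,
\begin{equation*}
  DV=\pi V'+SV.
\end{equation*}

Now take a geodesic variation with variation field $J$, extend $W$ to a tangent field along the variation, and differentiate \eqref{eq:geod} with respect to the parameter of the variation. We get
\begin{equation*}
  (g(J',W))'-g(J',W')+g\bigl(b(u,u),b(J,W)\bigr)=0.
\end{equation*}
Put $V=\pi J'=(D-S)J$. Then $g(J',W)=g(V,W)$ and $g(J',W')=g(V,\pi W')+g(b(u,J),b(u,W))$. By \eqref{eq:metric}, the last equation becomes $\pi V'+2SV+\Gamma J=0$, or
\begin{equation*}
  0=(D+S)(D-S)J+\Gamma J=D^2J+(\Gamma-DS-S^2)J.
\end{equation*}
The value of $J$ at a given point is arbitrary, so comparison with the Jacobi equation proves the first claim. The second follows by taking the trace.
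\end{proof}

Let $e_1, \dots, e_n$ be a $g_u$-orthonormal basis of $T_PM^n$. Define the Euclidean normal vector $\xi(u)$ by
\begin{equation} \label{eq:xi}
  \ip{\xi(u)}{z}=-\tfrac12 \sum\nolimits_i d^3H_u\bigl(e_i,e_i,(1-\pi_u)z\bigr), \qquad z \perp T_PM^n.
\end{equation}
Then
\begin{equation} \label{eq:sigma}
  \sigma(u)=\ip{\xi(u)}{\kappa(u)}.
\end{equation}
It is important that $\xi(u)$ is a smooth function of \emph{the vector $u$ and the linear subspace $T_PM^n$ only}. It is positively homogeneous of degree $-1$ in $u$, and so $|u|\,|\xi(u)|$ is bounded by compactness.

\begin{lemma} \label{l:asym}
If $u$ is asymptotic, then
\begin{equation} \label{eq:asym}
  \ip{\xi(u)}{C(u)}=\Ric(u)+\sum\nolimits_i g_u\bigl(b_u(u,e_i),b_u(u,e_i)\bigr).
\end{equation}
If in addition $\Ric(u) \ge 0$, then
\begin{equation} \label{eq:est}
  \ip{\xi(u)}{C(u)} \ge c\,|h(u,\cdot)|^2 \qquad \text{and} \qquad |C(u)| \ge c\,|u|\,|h(u,\cdot)|^2,
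\end{equation}
where $c>0$ depends only on $F$ and on the Euclidean metric.
\end{lemma}
\begin{proof}
The geodesic with $\gamma'(0)=u$ has $\gamma''(0)=b_u(u,u)=0$. Therefore
\begin{equation} \label{eq:initial}
  (\kappa(\gamma'))'(0)=C(u), \qquad \sigma'(0)=\ip{\xi(u)}{C(u)}.
\end{equation}
As $S_u=0$, equation \eqref{eq:asym} follows from \eqref{eq:riccati}. The inner products $g_u$ are uniformly equivalent to the Euclidean one, and $|b_u(v,w)| \ge |h(v,w)|$. This gives the first inequality in \eqref{eq:est}. The second follows, after decreasing $c$, from the bound on $|u|\,|\xi(u)|$.
\end{proof}

Identity \eqref{eq:asym} is also contained in the formula for the Ricci curvature in \cite[Section~2]{BN}. For a hypersurface with a unit normal field $\nu$, we identify $h$, $\kappa$, $C$ and $\xi$ with their components along $\nu$.

\section{Proofs of the theorems}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
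Call a point of a hypersurface a \emph{saddle point} if $h$ is indefinite there. Saddle points form an open set. We first describe this set and its boundary, without using completeness.

\begin{proposition} \label{p:saddle}
Let $M^n \subset \M^{n+1}$ have nonnegative Ricci curvature. At every saddle point there is a unique unit normal $\nu$ for which $h$ has $n-1$ positive squares and one negative square, and
\begin{equation} \label{eq:sign}
  h(u_1,u_2)\,C(u_1)\,C(u_2)<0
\end{equation}
for all asymptotic vectors $u_1,u_2$ with $h(u_1,u_2) \ne 0$. This normal depends continuously on the saddle point.
\end{proposition}
\begin{proof}
Let $P$ be a saddle point. Choose a unit normal field near $P$, let $i_+,i_- \ge 1$ be the indices of inertia of $h$ at $P$, and put $\mu=\dim \Lc(P)$. The set $Z$ of asymptotic vectors at $P$ not lying in $\Lc(P)$ is homeomorphic to $S^{i_+-1} \times S^{i_--1} \times \br^{\mu+1}$. By \eqref{eq:est}, the odd function $C$ has no zeros on $Z$. So $Z$ is disconnected, and
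\begin{equation} \label{eq:min}
  \min(i_+,i_-)=1 \quad \text{at every saddle point}
\end{equation}
(this step is \cite[Proposition~1]{BN}).

The left-hand side of \eqref{eq:sign} keeps its sign when $u_1$ or $u_2$ is multiplied by a nonzero number, and changes its sign with $\nu$. If $n=2$, there are only two asymptotic lines in $T_PM^2$, so \eqref{eq:sign} holds for exactly one normal. Let $n \ge 3$ and $\mu=0$, and choose the normal for which $(i_+,i_-)=(n-1,1)$. Then $Z$ is a light cone with two connected halves. Two nonproportional vectors $u_1,u_2$ in the same half satisfy $h(u_1,u_2)<0$ and $C(u_1)C(u_2)>0$. Thus \eqref{eq:sign} holds for this normal, and the opposite inequality holds for the other one.

At any saddle point $P$ there are asymptotic vectors $u_1,u_2$ with $h(u_1,u_2) \ne 0$. They do not lie in $\Lc(P)$, so by the Implicit Function Theorem they extend to continuous asymptotic vector fields near $P$. For a continuous choice of the normal, the function $q=h(u_1,u_2)C(u_1)C(u_2)$ then has a constant nonzero sign near $P$. This gives the continuity of $\nu$, once we show that $\mu=0$ at all saddle points.

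Suppose that $\mu>0$, and fix $u \in Z$. For a nonzero $w \in \Lc(P)$, all the vectors $u+tw$ are asymptotic and $h(u+tw,\cdot)=h(u,\cdot) \ne 0$. By the second inequality in \eqref{eq:est}, the polynomial $t \mapsto C(u+tw)$ is unbounded and has no real roots. Its degree is at most three, hence is exactly two, and so $C(u,w,w) \ne 0$. Therefore the form $C(u,\cdot,\cdot)$ is definite on $\Lc(P)$.

Take a curve through $P$ with parameter $s$ and initial velocity $u$. In a Euclidean parallel frame along it, the second fundamental form equals $h+sC(u,\cdot,\cdot)+O(s^2)$. Its indices of inertia are therefore $(i_++\mu,i_-)$ for small $s$ of one sign, and $(i_+,i_-+\mu)$ for small $s$ of the other sign. By \eqref{eq:min}, $i_+=i_-=1$, and so $n=\mu+2 \ge 3$. Thus both signatures $(n-1,1)$ and $(1,n-1)$ occur arbitrarily close to $P$. By the nondegenerate case above, $q$ takes both signs arbitrarily close to $P$, a contradiction.
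\end{proof}

\begin{proposition} \label{p:boundary}
Let $M^n \subset \M^{n+1}$ have nonnegative Ricci curvature, and let $U$ be a connected component of the set of saddle points. Let $\nu$ be a smooth unit normal field on $M^n$ which agrees on $U$ with the normal of Proposition~\ref{p:saddle}. Then $h$ is positive semidefinite at every point of $\partial U$.
\end{proposition}
\begin{proof}
On $\partial U$ the form $h$ is semidefinite and has at most one negative square. Suppose that it has a negative square at $P_0 \in \partial U$. In a neighbourhood $\Omega$ of $P_0$, the smallest principal curvature $-\la$ is negative and simple. Let $e$ be a smooth unit field of the corresponding principal directions, and let $E$ be the Euclidean orthogonal complement of $e$ in $T\Omega$. The form $h$ is positive definite on $E$ at the points of $U \cap \Omega$, while $E_P=\Lc(P)$ for $P \in \partial U \cap \Omega$.

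We claim that for all $P \in \partial U \cap \Omega$ and all nonzero $w \in E_P$,
\begin{equation} \label{eq:four}
  C(w)=0, \qquad \xi(w)=0, \qquad C(w,w,e) \ne 0, \qquad \partial_e\xi(w) \ne 0,
\end{equation}
where $\partial_e\xi(w)=\frac{d}{ds}\xi(w+se)|_{s=0}$ is computed in $T_PM^n$.

Choose points $P_k \in U \cap \Omega$ converging to $P$ and nonzero vectors $w_k \in E_{P_k}$ converging to $w$. At $P_k$, put
\begin{equation*}
  s_k=\sqrt{\kappa(w_k)/\la}, \qquad u_k^\pm=w_k \pm s_ke.
\end{equation*}
Then $s_k>0$, $s_k \to 0$, and the vectors $u_k^\pm$ are asymptotic. As $h(u_k^+,u_k^-)=2\la s_k^2>0$, the numbers $C(u_k^+)$ and $C(u_k^-)$ have opposite signs by \eqref{eq:sign}. As $|h(u_k^\pm,e)|=\la s_k$, we have $\xi(u_k^\pm)C(u_k^\pm) \ge c\la^2s_k^2$ by \eqref{eq:est}. So $\xi(u_k^+)$ and $\xi(u_k^-)$ also have opposite signs. Letting $k \to \infty$ gives $C(w)=\xi(w)=0$. Moreover, the products $\xi(u_k^\pm)C(u_k^\mp)$ are negative, and hence
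\begin{equation*}
  \frac{\xi(u_k^+)-\xi(u_k^-)}{2s_k} \cdot \frac{C(u_k^+)-C(u_k^-)}{2s_k} \ge \frac{c\la^2}{2}.
\end{equation*}
In the limit, $3\,\partial_e\xi(w)\,C(w,w,e) \ge c\la^2/2>0$. This proves \eqref{eq:four}.

Let $\tau$ be the Euclidean trace of $h$ on $E$. It is a smooth function on $\Omega$ which is positive on $U \cap \Omega$ and vanishes on $\partial U \cap \Omega$. At $P \in \partial U \cap \Omega$ we have $E_P=\Lc(P)$, and so $d\tau(v)=\sum_i C(v,w_i,w_i)$, where $\{w_i\}$ is an orthonormal basis of $E_P$. By \eqref{eq:four}, the trilinear form $C$ vanishes on $E_P$ and the form $C(e,\cdot,\cdot)$ is definite on $E_P$. Hence
\begin{equation} \label{eq:ker}
  \ker d\tau_P=E_P=\Lc(P), \qquad P \in \partial U \cap \Omega.
\end{equation}
Shrink $\Omega$ to a coordinate box about $P_0$ with $\tau$ as one of the coordinates. The connected set $\{\tau>0\}$ meets $U$ and does not meet $\partial U$, so it lies in $U$. It follows that $\partial U \cap \Omega$ is the whole smooth, connected hypersurface $\Sigma=\{\tau=0\}$ of $\Omega$. By \eqref{eq:ker}, $\nu$ is constant on $\Sigma$. Thus the tangent space of $M^n$ is the same linear subspace at all the points of $\Sigma$, and $\xi$ is one and the same function on it.

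Let $x(t)$ be a geodesic of the Euclidean induced metric of $\Sigma$, with $x(0)=P_0$ and $x'(0)=w \ne 0$. The vector $x''(0)$ is orthogonal to $E_{P_0}$ and to the constant vector $\nu$, so $x''(0)=ae$ for some $a \in \br$. Differentiating $h(x',e)=0$ we get $C(w,w,e)-a\la=0$, and so $a \ne 0$. Differentiating $\xi(x'(t))=0$ we get $a\,\partial_e\xi(w)=0$. This contradicts \eqref{eq:four}.
\end{proof}

Now let $M^n$ be complete. Passing to the double cover if necessary, we may assume that it has a global unit normal field $\nu$; if the cover turns out to be embedded, the covering is trivial. Suppose that the set of saddle points is nonempty. Let $U$ be one of its components, and choose the sign of $\nu$ as in Proposition~\ref{p:boundary}.

Take an asymptotic vector $u$ at a point of $U$. Since $h$ is nondegenerate, \eqref{eq:est} gives $C(u) \ne 0$, and replacing $u$ by $-u$ we can assume that $C(u)<0$. Let $\gamma:[0,\infty) \to M^n$ be the geodesic with $\gamma'(0)=u$. By \eqref{eq:initial} and \eqref{eq:est}, we have $\kappa(\gamma')<0$ and $\sigma>0$ for small $t>0$. Let $(0,T)$ be the largest interval on which
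\begin{equation*}
  \gamma(t) \in U \quad \text{and} \quad \kappa(\gamma'(t))<0.
\end{equation*}
On this interval $h$ has only one negative square, so its determinant on every plane containing $\gamma'$ is nonpositive. Therefore
\begin{equation*}
  \tr \Gamma=g(\nu-\pi\nu,\nu-\pi\nu) \sum\nolimits_i \bigl(\kappa(\gamma')\kappa(e_i)-h(\gamma',e_i)^2\bigr) \le 0.
\end{equation*}
As $S$ is $g$-symmetric and $\Ric \ge 0$, equation \eqref{eq:riccati} gives
\begin{equation*}
  \sigma' \ge \tr S^2 \ge \sigma^2/n \quad \text{on } (0,T).
\end{equation*}
So $\sigma$ is positive and increasing, and $(1/\sigma)' \le -1/n$. It follows that $T<\infty$ and $\sigma(T)>0$. By \eqref{eq:sigma}, $\kappa(\gamma'(T)) \ne 0$, and hence $\kappa(\gamma'(T))<0$. By the maximality of $T$ we must then have $\gamma(T) \in \partial U$, contrary to Proposition~\ref{p:boundary}.

Hence $h$ is everywhere semidefinite, and the Euclidean metric induces on $M^n$ a complete Riemannian metric of nonnegative sectional curvature. If that metric is flat, we get \eqref{it:cyl} by \cite{HN}. Otherwise $M^n$ is embedded as the boundary of a convex body $K$ by \cite{Sa}. Splitting off the largest subspace under whose translations $K$ is invariant, we get \eqref{it:body}; here $r \ge 2$ because the Riemannian metric is not flat.

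Finally, let the Ricci curvature be positive. By \eqref{eq:asym}, $C(u) \ne 0$ for every asymptotic $u$, so that the normal curvature changes its sign along the geodesic tangent to $u$. This is impossible along a straight line and is impossible on a convex hypersurface. So \eqref{it:body} holds, $h$ is definite, and $r=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}]
We need a statement about convex hypersurfaces which involves no curvature assumption. For $n=2$ it is \cite[Theorem~1.7]{BI}, where $K$ is not required to be smooth. The idea of rescaling and looking for a shortcut with three links is taken from there.

\begin{proposition} \label{p:lines}
Let $M^n=\partial K \subset \M^{n+1}$ be a smooth hypersurface, with $K$ as in Theorem~\ref{th:convex}\eqref{it:body}. Then every line of $M^n$ is a straight line.
\end{proposition}
\begin{proof}
First note that a path which joins two points of $M^n$ and avoids the interior of $K$ has length at least the distance in $M^n$ from its initial point to its terminal point. Indeed, among such paths there is a shortest one. A maximal open arc of it lying outside $K$ would be a straight segment with both endpoints in $K$, which is impossible by convexity. So the shortest path lies on $M^n$.

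Let $\mathcal B$ be the set of linear functionals bounded from below on $K$. Since $K$ is an intersection of half-spaces, the common kernel of these functionals is the factor $\br^{n-r}$. So $\mathcal B$ spans a space of dimension $r+1 \ge 3$.

Let $\gamma$ be a line, and place the origin at $\gamma(0)$. Choose $t_k \to \infty$ such that
\begin{equation*}
  -\gamma(-t_k)/t_k \to v_-, \qquad \gamma(t_k)/t_k \to v_+.
\end{equation*}
Then $F(v_\pm) \le 1$, and the rays from the origin in the directions $-v_-$ and $v_+$ lie in $K$. Choose functionals $\alpha_k,\beta_k$ of Euclidean norm one which attain their minima on $K$ at $\gamma(-t_k)$ and $\gamma(t_k)$ respectively. We can assume that they converge to $\alpha$ and $\beta$. From $\beta_k(v_+) \ge 0 \ge \beta_k(\gamma(t_k))$ we get $\beta(v_+)=0$, and similarly $\alpha(v_-)=0$.

Let $\phi \in \mathcal B$, and let $z_1,z_2$ be such that $\alpha(z_1)$, $\phi(z_1)$, $\phi(z_2)$ and $\beta(z_2)$ are negative. For large $k$, the three links of the broken line with the vertices $\gamma(-t_k),\, t_kz_1,\, t_kz_2,\, \gamma(t_k)$ lie in the half-spaces $\{\alpha_k \le \min_K \alpha_k\}$, $\{\phi \le \inf_K \phi\}$ and $\{\beta_k \le \min_K \beta_k\}$ respectively. So this broken line avoids the interior of $K$ and has length at least $2t_k$. In the limit,
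\begin{equation} \label{eq:three}
  F(v_-+z_1)+F(z_2-z_1)+F(v_+-z_2) \ge 2.
\end{equation}
By continuity, \eqref{eq:three} also holds for $z_1 \in \ker \alpha$ and $z_2 \in \ker \beta$ with $\phi(z_1),\phi(z_2)<0$.

Put $E=\ker \alpha \cap \ker \beta$. As $\mathcal B$ does not lie in the span of $\alpha$ and $\beta$, there exist $\phi_0 \in \mathcal B$ and $z_0 \in E$ with $\phi_0(z_0)<0$. Taking $z_1=z_2=\ve z_0$ in \eqref{eq:three} and letting $\ve \to 0^+$, we find that $F(v_-)=F(v_+)=1$. Put $\ell_\pm=dF_{v_\pm}=dH_{v_\pm}$. Replacing $z_i$ by $\ve z_i$ in \eqref{eq:three} and differentiating at $\ve=0$ we obtain
\begin{equation} \label{eq:Phi}
  \Phi(z_1,z_2):=\ell_-(z_1)+F(z_2-z_1)-\ell_+(z_2) \ge 0,
\end{equation}
whenever $z_1 \in \ker \alpha$, $z_2 \in \ker \beta$, and some $\phi \in \mathcal B$ is negative at both $z_1$ and $z_2$.

We claim that $\ell_-=\ell_+$ on $E$. If $\alpha$ and $\beta$ are linearly independent, then broken lines with two links give in the same way $F(v_-+z)+F(v_+-z) \ge 2$ whenever $\alpha(z),\beta(z)<0$. By continuity this holds for all $z \in E$, and the claim follows by differentiation at $z=0$. If $\alpha$ and $\beta$ are dependent, then $E$ is a hyperplane, and there are $\phi_1,\phi_2 \in \mathcal B$ whose restrictions to $E$ are independent. By \eqref{eq:Phi} with $z_1=z_2$, the functional $\ell_--\ell_+$ is nonnegative on each of the half-spaces $E \cap \{\phi_i<0\}$. Its restriction to $E$ is therefore a multiple of each $\phi_i|_E$, and so is zero.

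By the claim, $\Phi$ does not change when the same multiple of $z_0$ is added to both arguments. Adding a large positive multiple makes $\phi_0$ negative at both of them. Hence \eqref{eq:Phi} holds for all $z_1 \in \ker \alpha$ and $z_2 \in \ker \beta$. For $z_1=-v_-$ and $z_2=v_+$ it gives $F(v_++v_-) \ge 2$, and so $v_-=v_+=:v$ by strict convexity.

Thus $\br v \subset K$. So $K$ is invariant under the translations along $v$, and $v$ is tangent to $M^n$ everywhere. By \eqref{eq:geod}, the function $dH_{\gamma'}(v)$ is constant. The mean value of $\ell_+(\gamma')$ over $[0,t_k]$ tends to $\ell_+(v)=1$, so by \eqref{eq:fund}, $\gamma'(t)$ comes arbitrarily close to $v$. The constant therefore equals $1$, and $\gamma' \equiv v$, again by \eqref{eq:fund}.
\end{proof}

By Theorem~\ref{th:convex}, in both parts of Theorem~\ref{th:line} it remains to consider the case $M^n=\partial K$, with $K$ as in Proposition~\ref{p:lines}. If $M^n$ has a line, then $K$ contains a straight line, so $r<n$ and $M^n$ is a cylinder.

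Suppose that the flag curvature is zero. The hypersurface $\partial K$ is homeomorphic to $\br^n$ or to $S^r \times \br^{n-r}$, and so is simply connected. By the Cartan--Hadamard Theorem for Finsler manifolds \cite[Chapter~9]{BCS}, all its unit speed geodesics are lines. By Proposition~\ref{p:lines} they are all straight, so $M^n$ is a hyperplane. This contradicts $r \ge 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:type}\eqref{it:upper}]
For $p=2$ this is \cite[Proposition~2]{BN}. Let $p \ge 3$, and let $V$ be the orthogonal complement of $\Lc(P)$ in $T_PM^n$; we may assume that $V \ne 0$. By \eqref{eq:est}, the maps $\kappa$ and $C$ have no common zeros on $V \setminus \{0\}$. So the claim follows from Lemma~\ref{l:top} below.
\end{proof}

\begin{lemma} \label{l:top}
Let $V \ne 0$ be a Euclidean space and let $p \ge 3$. Suppose that a quadratic map $\kappa:V \to \br^p$ and a cubic map $C:V \to \br^p$ have no common zeros on $V \setminus \{0\}$. Let $j$ be the least number of positive squares among the forms $\ip{\kappa}{z}$, $z \in \br^p$, of maximal rank. Then $j \le 2p-2$.
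\end{lemma}

The proof uses Agrachev's method of projecting to the sphere of coefficients, as presented in \cite{AL}. The use of spectral sequences for this question was suggested in \cite{BN}.

\begin{proof}
Put $N=\dim V$ and $m=N-j$, and let $A_z$ be the symmetric operator of the form $\ip{\kappa}{z}$. If $A_z$ has maximal rank, then so does $A_{-z}$. Hence $A_z$ has at least $j$ negative eigenvalues, and at most $m$ positive ones. Such $z$ are dense, so every $A_z$ has at most $m$ positive eigenvalues. We can assume that $j \ge 1$, and then $m \ge 1$.

We use \v{C}ech cohomology with coefficients in $\mathbb Z_2$. Let $\omega$ generate $H^1(\mathbb PV)$, where $\mathbb PV$ is the projective space of $V$. Let $B=\{[u] \in \mathbb PV \, | \, C(u)=0\}$, and choose $\ve>0$ such that $|\kappa(u)|>\ve|u|^2$ for $[u] \in B$. For $z \in S^{p-1}$, let $V_z$ be the sum of the eigenspaces of $A_z$ with eigenvalues at least $\ve$. Writing $(\cdot)_+$ for the positive part of a symmetric operator, we have $V_z=\ker(\ve-A_z)_+$. So the set
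\begin{equation*}
  Y=\{(z,[v]) \in S^{p-1} \times \mathbb PV \, | \, v \in V_z\}
\end{equation*}
is compact. For $[u] \in B$, put $z=\kappa(u)/|\kappa(u)|$ and $v=(A_z-\ve)_+u \in V_z$. Then $\ip{v}{u} \ge |\kappa(u)|-\ve|u|^2>0$. Thus $[u] \mapsto (z,[v])$ is a continuous map $B \to Y$ whose composition with the projection to $\mathbb PV$ is homotopic to the inclusion.

If $H^d(Y)=0$, it follows that $\omega^d$ vanishes on $B$, and hence on a neighbourhood of $B$. On the complement of $B$ we have $\omega^p=0$, because there $\omega$ is pulled back from $\br P^{p-1}$ by the odd map $C$. So $\omega^{d+p}=0$ on $\mathbb PV$. We have shown that
\begin{equation} \label{eq:cup}
  H^d(Y)=0 \quad \Longrightarrow \quad d+p \ge N=m+j.
\end{equation}

The nonempty fibres of the projection $Y \to S^{p-1}$ are projective spaces of dimension at most $m-1$. By the Leray spectral sequence, $H^{m+p-1}(Y)=0$, and so $j \le 2p-1$. The sheaf of the $(m-1)$-st cohomology of the fibres is zero outside the closed set $X=\{z \, | \, \dim V_z=m\}$, and on $X$ it is the constant sheaf generated by $\omega^{m-1}$. So the same spectral sequence gives $H^{m+p-2}(Y)=H^{p-1}(X)$. If $X \ne S^{p-1}$, this group is zero by Alexander duality, and $j \le 2p-2$ by \eqref{eq:cup}.

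If $X=S^{p-1}$, then every $A_z$, $z \ne 0$, has exactly $m$ positive and $m$ negative eigenvalues. So $j=m$, $N=2j$, and all these operators are invertible. For linearly independent $z_1,z_2,z_3$, the vectors $u,\, A_{z_1}^{-1}A_{z_2}u,\, A_{z_1}^{-1}A_{z_3}u$ are then independent for all $u \ne 0$. Hence $S^{N-1}$ carries two pointwise independent tangent vector fields, which forces $N$ to be divisible by $4$ \cite{Ad}. So $j$ is even, and $j \le 2p-1$ again gives $j \le 2p-2$.
\end{proof}

\section{Examples}
\label{s:ex}

\subsection{Points of large type}

We first show that a wide class of pairs of maps as in Lemma~\ref{l:top} comes from submanifolds of positive Ricci curvature. The construction develops the one used in \cite[Section~4]{BN} for $n=2$ and $p=1$.

\begin{proposition} \label{p:real}
Let $\kappa:\br^n \to \br^p$ be a quadratic map, and let $\Psi:\br^n \to \br^p$ be a nonzero cubic map with harmonic components. Suppose that they have no common zeros on $\br^n \setminus \{0\}$. Then there exist a reversible Minkowski norm on $\br^n \times \br^p$ and a number $\Lambda>0$ such that the graph of $\frac12\kappa+\frac16\Lambda\Psi$ has positive Ricci curvature near the origin.
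\end{proposition}
\begin{proof}
Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $\varphi$ be a smooth, even function on $\br^n \setminus \{0\}$, homogeneous of degree zero. For $(u,z) \in \br^n \times \br^p$, put
\begin{equation*}
  H(u,z)=\frac{|u|^2+|z|^2}{2}+\chi\Bigl(\frac{|z|^2}{\delta^2|u|^2}\Bigr)\Bigl(\frac12\varphi(u)|z|^2+\ve\frac{\ip{\Psi(u)}{z}}{|u|^2}\Bigr),
\end{equation*}
where $0<\delta<1$. This function is even and is smooth away from the origin. The Hessian of the term containing $\varphi$ is $O(\|\varphi\|_{C^0}+\delta\|\varphi\|_{C^2})$, with the norms taken on the unit sphere. So $H$ defines a reversible Minkowski norm if we first make $\|\varphi\|_{C^0}$ small, then $\delta$, and then $\ve$.

Let $u \in \br^n$ be a unit vector, regarded as tangent to the graph at the origin. Then $h(u,u)=\kappa(u)$ and $C(u)=\Lambda\Psi(u)$. Since $\Psi$ is harmonic, \eqref{eq:xi} gives
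\begin{equation*}
  \xi(u)=-\tfrac12\ve\,\Delta(\Psi/|u|^2)=\ve(n+2)\Psi(u).
\end{equation*}
By \eqref{eq:riccati} and \eqref{eq:sigma}, the third derivatives of the graph enter $\Ric(u)$ only through the term $\ip{\xi(u)}{C(u)}$. Hence
\begin{equation} \label{eq:ricex}
  \Ric(u)=\Lambda\ve(n+2)|\Psi(u)|^2+Q_\ve(u),
\end{equation}
where $Q_\ve(u)$ is continuous in $(\ve,u)$ and does not depend on $\Lambda$ or $\delta$.

To compute $Q_0$, take $\ve=0$. The geodesic with initial velocity $u$ satisfies $\gamma'=(u,t\kappa(u))+O(t^2)$ and $\gamma''=(0,\kappa(u))+O(t)$. The tangent space at $\gamma(t)$ is spanned by the vectors $(e_i,t\,h(u,e_i))+O(t^2)$, where $\{e_i\}$ is the standard basis of $\br^n$. Near $(u,0)$, the third derivatives of $H$ are those of $\frac12\varphi(u)|z|^2$. Substituting into the definition of $S$ we get
\begin{equation*}
  \tr S=t\bigl(\tfrac12\Delta\varphi\,|\kappa(u)|^2+\ip{h(u,\nabla\varphi)}{\kappa(u)}\bigr)+O(t^2).
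\end{equation*}
Also $\tr \Gamma_u=(1+\varphi(u))\Ric_0(u)$, where $\Ric_0$ is the Euclidean Ricci curvature of the graph at the origin. So by \eqref{eq:riccati},
\begin{equation} \label{eq:Q0}
  Q_0(u)=(1+\varphi)\Ric_0(u)-\ip{h(u,\nabla\varphi)}{\kappa(u)}-\tfrac12\Delta\varphi\,|\kappa(u)|^2.
\end{equation}

The set $Z=\{u \in S^{n-1} \, | \, \Psi(u)=0\}$ is compact, symmetric and of measure zero, and $|\kappa|$ is bounded away from zero on it. For any $L>0$ there is an even function $\varphi$ on $S^{n-1}$ with $\Delta\varphi \le -L$ on $Z$ and with arbitrarily small $C^1$-norm. Indeed, take a smooth, even function $0 \le \rho \le 1$ which equals $1$ on $Z$ and has support of small measure, and let $\bar\rho$ be its mean value. The solution of $\Delta\varphi=2L(\bar\rho-\rho)$ with zero mean is even. It is small in $W^{2,q}$ for any fixed $q>n$, and hence in $C^1$.

For such $\varphi$ with $L$ large, \eqref{eq:Q0} gives $Q_0>0$ on $Z$. Now choose $\delta$, and then $\ve>0$ so small that $H$ defines a Minkowski norm and $Q_\ve>0$ on $Z$, hence on a neighbourhood of $Z$. For large $\Lambda$, the right-hand side of \eqref{eq:ricex} is positive on the whole sphere. By continuity, the Ricci curvature is positive near the origin.
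\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:type}\eqref{it:lower}]
Let $\mathbb K_i$ be the real normed division algebra of dimension $k_i$, and let
\begin{equation*}
  \eta_i:\mathbb K_i^2 \to \br \times \mathbb K_i, \qquad \eta_i(a,a')=(|a|^2-|a'|^2,\, 2a\overline{a'}),
\end{equation*}
be the Hopf map. It vanishes only at the origin. For a unit vector $z$, the operator of the form $\ip{\eta_i}{z}$ is a traceless involution, so this form has signature $(k_i,k_i)$. On $\br^n=\br^p \times \br^p \times \mathbb K_1^2 \times \dots \times \mathbb K_s^2$, with the points $(x,y,w_1,\dots,w_s)$, define maps to $\br^p$ by
\begin{equation*}
  \kappa=\bigl(|x|^2-|y|^2,\eta_1(w_1),\dots,\eta_s(w_s),0,\dots,0\bigr), \qquad
  \Psi=\bigl(p|x|^2-(p+2)|y|^2\bigr)x.
\end{equation*}
The components of $\Psi$ are harmonic. If $\kappa=0$, then all the $w_i$ are zero, $|x|=|y|$ and $\Psi=-2|x|^2x$. So the origin is the only common zero, and Proposition~\ref{p:real} applies. The forms $\ip{\kappa}{z}$ of maximal rank are nondegenerate, and each of them has exactly $p+\sum k_i$ positive squares.
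\end{proof}

\subsection{A round sphere with a point of nonzero type}

In large codimension, completeness does not force the type to vanish. We show that for every $n \ge 2$, the round sphere $S^n \subset \br^{n+1}$ has an isometric embedding in some Minkowski space with $\jt(P) \ge 1$ at a given point $P$. The construction is in the spirit of the local saddle embeddings of \cite{BI}. We use Ghomi's theorem \cite[Theorem~1.1.1]{Gh}: a smooth, compact, embedded submanifold of $\br^m$ lies on a smooth closed convex hypersurface of positive Gauss curvature, provided each of its points is the unique and nondegenerate maximum point of the restriction of some linear function.

Let $\mathcal W=\{f \in C^\infty(S^n) \, | \, \Delta f(P)=0\}$. We view $df$ as a function on the unit tangent bundle $US^n$. For $(x,u) \in US^n$, consider the functions $a(y)=\ip{y}{u}$ and $t(y)=\ip{y}{x}$ on $S^n$, and put $f=a(1+t/4)$. Then
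\begin{equation*}
  |\nabla f|^2=(1+t/4)^2-a^2\bigl((1+t/2)^2-1/16\bigr),
\end{equation*}
so $df$ has a unique and nondegenerate maximum at $(x,u)$. Moreover $\Delta f(x)=0$, since $f$ is odd under a reflection fixing $x$. If $x \ne P$, we can achieve $\Delta f(P)=0$ by a $C^1$-small change of $f$ near $P$. So for every $(x,u)$ there is $f_{x,u} \in \mathcal W$ whose differential has a unique and nondegenerate maximum at $(x,u)$.

A finite-dimensional subspace $V \subset \mathcal W$ defines the evaluation map $\iota:S^n \to V^*$. Functions in $\mathcal W$ have arbitrary $1$-jets at any two points and arbitrary traceless Hessians at any point. Also, for nonzero $v,w \in T_xS^n$ there is a traceless symmetric form which does not vanish on the pair $(v,w)$. By compactness we can therefore choose $V$ so that both $\iota$ and $d\iota:US^n \to V^*$ are embeddings. We also include in $V$ a function with zero differential and nonzero Hessian at $P$.

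Since $d\iota$ is an immersion, adding a small element of $V$ to $f_{x,u}$ moves the unique nondegenerate maximum of its differential to any prescribed point near $(x,u)$. Hence, after we adjoin finitely many functions $f_{x,u}$ to $V$, the submanifold $d\iota(US^n)$ satisfies the hypothesis of Ghomi's theorem. The resulting convex hypersurface contains the distinct points $\pm d\iota(u)$, so it encloses the origin. It is the unit sphere of a Minkowski norm on $V^*$ for which $\iota$ is isometric. The second fundamental forms of $\iota$ at $P$ are the Hessians of the functions $f \in V$ with $df_P=0$. They are traceless with respect to the round metric and are not all zero. Therefore $\jt(P) \ge 1$.

\end{document}
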